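\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{mthm}{Theorem}\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{exm}[lem]{Example}
\newcommand{\sr}{\mathscr}
\newcommand{\R}{\mathbf R}\newcommand{\Z}{\mathbf Z}\newcommand{\Ss}{\mathbf S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sn}{sn}\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Spaces of curves on surfaces of constant curvature]{Homotopy type of spaces of curves with constrained curvature on surfaces of constant curvature}
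\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the curves on a complete surface of constant curvature which join two given unit tangent vectors and whose geodesic curvature stays in an interval $(\kappa_1,\kappa_2)$. We compute the homotopy type of the space of these curves on the sphere for every interval, on the Euclidean plane for $\kappa_1<0<\kappa_2$, and on the hyperbolic plane for $\kappa_1<-1<1<\kappa_2$. It is that of the space of all regular curves, with explicitly determined spheres wedged on. This extends the classification of Saldanha and Z\"uhlke beyond flat surfaces and proves their conjectures on closed spherical curves and on hyperbolic curves.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Let $S$ be the unit sphere, the Euclidean plane or the hyperbolic plane, and let $K\in\{1,0,-1\}$ be its curvature. Fix a unit tangent vector $P$, and identify the group $G$ of orientation-preserving isometries with the unit tangent bundle by $g\mapsto gP$. Given $-\infty\le\kappa_1<\kappa_2\le+\infty$, let $\sr C(g)$ be the space of regular $C^r$ curves $[0,1]\to S$ ($2\le r<\infty$) whose unit tangent goes from $P$ to $gP$ and whose geodesic curvature lies in $(\kappa_1,\kappa_2)$, with the $C^r$ topology. Let $\Omega(g)$ be the space of continuous paths in $G$ from $1$ to $g$. If the curvature is unconstrained, then $\sr C(g)\simeq\Omega(g)$ by Smale's theorem \cite{Sm}. On the sphere $\Omega(g)$ has two components, each homotopy equivalent to $\Omega\Ss^3$. Otherwise it has one contractible component for each total turning.

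For $K=0$, Saldanha and Z\"uhlke determined the components of $\sr C(g)$ in \cite{SZ2}, and then its homotopy type in \cite{SZ3}. Our aim is to remove the hypothesis of flatness. We assume throughout that $(\kappa_1,\kappa_2)\ne(-\infty,+\infty)$ and that
\begin{equation}\label{E:hyp}
\kappa_1<-\sqrt{-K}\quad\text{and}\quad\kappa_2>\sqrt{-K}\qquad\text{if }K\le0 .
\end{equation}
Nothing more is assumed on the sphere. The intervals excluded by \eqref{E:hyp} are discussed in \S\ref{S:final}; one class of them, in the hyperbolic plane, remains open.

The curves of constant curvature $\kappa_2$ and $\kappa_1$ tangent to $P$ are circles, of radius $0$ when the curvature is infinite. Let $c$ be the center about which the first turns counterclockwise, and $c'$ the center about which the second turns clockwise. Put
\[
D=d(c,c')>0,\qquad x=gc,\qquad y=gc'.
\]
On the sphere, $D=\pi-\delta$ with $\delta=\arccot\kappa_1-\arccot\kappa_2\in(0,\pi)$. Call $g$ \emph{generic} if neither $c$ nor $c'$ lies on the geodesic through $x$ and $y$, and neither can be reached from $x$ by travelling an integer multiple of $D$ along this geodesic and then an integer multiple of $D$ along an arbitrary one.

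Let $g$ be generic. In polar coordinates centered at $c$, with $c'$ at angle $0$, write
\[
x=(r_1,\psi),\qquad y=(r_0,\psi+\omega),\qquad|\omega|<\pi .
\]
Let $\gamma_1$ (resp.\ $\gamma_0$) in $(-\pi,\pi)$ be the angle at $x$ (resp.\ $y$) from the outward radial direction to the geodesic running from $x$ to $y$. Subscripts of $r$ and $\gamma$ are read modulo $2$.

An integer $k\ge1$ is \emph{solvable} if some geodesic arc of length $kD$ starts at $c'$, has $c$ strictly on its left and ends at distance $r_k$ from $c$. This arc is then unique. Let $\beta_k>0$ be the polar angle it sweeps out, and let $\alpha_k\in(0,\pi)$ be the angle at its endpoint from its own direction to the direction of $c$. Both are given by the law of cosines. On the sphere, $\lfloor\beta_k/\pi\rfloor=\lfloor kD/\pi\rfloor$ and
\[
\cos kD=\cos D\cos r_k+\sin D\sin r_k\cos\beta_k,\qquad
\cos D=\cos kD\cos r_k-\sin kD\sin r_k\cos\alpha_k .
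\]
Call $k$ \emph{active} if it is solvable and $0<\alpha_k+\gamma_k<\pi$. Its \emph{level} and \emph{index} are
\[
\psi_k=\begin{cases}\beta_k&k\text{ odd},\\ \beta_k-\omega&k\text{ even},\end{cases}
\qquad\qquad
\iota(k)=\begin{cases}k-1-\lfloor kD/\pi\rfloor&K=1,\\ k-1&K\le0.\end{cases}
\]
For $\theta\in\psi+2\pi\Z$, form the finite sum
\[
\chi(\theta)=\sum_{k\text{ active},\ \psi_k<\theta}(-1)^{\iota(k)} .
\]
If $\chi(\theta)\ne0$, let $k^*$ be the largest $k$ in the sum, and let $m(\theta)$ be that one of $\iota(k^*)$, $\iota(k^*)-1$ for which $(-1)^{m(\theta)}\chi(\theta)>0$. Finally, let $\Omega_\theta$ be the component of $\Omega(g)$ containing the path which rotates about $c$ through $\theta$, slides radially by $r_1$ and rotates about $x$ through $\gamma_1$.

\begin{mthm}\label{T:main}
If $g$ is generic, then $\sr C(g)$ is homotopy equivalent to the space obtained from $\Omega(g)$ by wedging $|\chi(\theta)|$ spheres of dimension $m(\theta)$ onto $\Omega_\theta$, for each $\theta\in\psi+2\pi\Z$.

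If $g$ is arbitrary, let $g_\eps$ be obtained by moving $gP$ a distance $\eps$ backwards along a curve of constant curvature $\kappa\in(\kappa_1,\kappa_2)$. Choose $\kappa$, outside a countable set, so that $g_\eps$ is generic for all but countably many $\eps$. For each continuous determination $\theta_\eps$ of $\psi(g_\eps)$, the spheres assigned to $\theta_\eps$ are the same for all small enough such $\eps>0$, and $\sr C(g)$ is obtained from $\Omega(g)$ by wedging on these spheres.
\end{mthm}

Wedging on $\Ss^0$ means adding a contractible component, so the theorem also classifies the components. Two special cases take a simple form.

\begin{mcor}\label{C:nonpos}
Let $K\le0$. The curves in $\sr C(g)$ of a given total turning form a contractible space, except for at most one total turning, for which they form a space homotopy equivalent to a sphere. If $g$ is generic, the sphere $\Ss^{k-1}$ occurs exactly when $k$ and $k+1$ are active and $\psi_k<\theta<\psi_{k+1}$.
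\end{mcor}

\begin{mcor}\label{C:closed}
On the sphere, with $m_j=2\big\lceil j\delta/(\pi-\delta)\big\rceil-2$,
\[
\sr C(1)\simeq\big(\Omega\Ss^3\vee\Ss^{m_1}\vee\Ss^{m_3}\vee\Ss^{m_5}\vee\cdots\big)\ \sqcup\ \big(\Omega\Ss^3\vee\Ss^{m_2}\vee\Ss^{m_4}\vee\Ss^{m_6}\vee\cdots\big).
\]
In particular, the homotopy type of $\sr C(1)$ determines $\delta$.
\end{mcor}

For $K=0$, Corollary \ref{C:nonpos} recovers the homotopy types found in \cite{SZ2,SZ3}. For $K=-1$, it proves the conjecture made in the introduction of \cite{SZ4}. Corollary \ref{C:closed} proves the two conjectures in the introduction of \cite{SZ1}: the large components are wedges of $\Omega\Ss^3$ with even-dimensional spheres, and different values of $\delta$ give different homotopy types. (The closed curves of \cite{SZ1} have no base point, which adds a factor $\mathbf{SO}_3$.)

\subsection*{Outline of the sections}
The two centers of a moving frame behave like the feet of a pair of compasses, each of which may only swing forward about the other. In \S\ref{S:paths} we describe curves in these terms. The endpoint map is singular only at \emph{walks}, in which the compasses step along a geodesic by half-turns. In \S\ref{S:diffuse} we single out an open set of \emph{diffuse} curves, equivalent to $\Omega(g)$. Its complement splits into closed pieces, one for each $\theta$.

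We study one piece while the final frame rotates about $c$. The walks met in this process correspond to the active integers, and \S\ref{S:walks} shows that they occur in the order of $k$. In \S\ref{S:morse} we prove that each one attaches a cell of dimension $\iota(k)$. All the cells cancel in the end, so that at intermediate stages one sees a skeleton of an acyclic complex. This gives the spheres in \S\ref{S:type}. The corollaries are deduced in \S\ref{S:special}.

\subsection*{Related work}
The planar problem goes back to Dubins \cite{Du}; its components were also classified by Ayala and Rubinstein \cite{AR}. On the sphere, the case $\delta=\pi/2$ of locally convex curves was studied by Little \cite{Li} and by Khesin and Shapiro \cite{KS}, and its homotopy type was found by Saldanha \cite{Sa}. For other $\delta$, the components of the space of closed curves were determined in \cite{SZ1}. Zhou \cite{Zh} constructed an extra homology class for certain end frames, and recorded the homotopy type as an open problem. In the hyperbolic plane, \cite{SZ4} treats intervals contained in or disjoint from $[-1,1]$.

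Several ideas below are borrowed. Grafting, diffuse curves and a rotation number for non-diffuse curves come from \cite{SZ1,SZ2}, although our definitions differ. Spreading loops along a curve is the method of \cite{Li,Sa}. Chains of half-circles with collinear centers appear as critical curves in \cite{SZ2,Zh}. They are abnormal extremals in the sense of control theory, and the integration by parts in Lemma \ref{L:local} is Goh's transformation; see \cite{AS}. Using an arrival time as a Morse function is modelled on Uhlenbeck's work on light rays \cite{Uh}. The index of a straight linkage is classical; compare \cite{KM}.

\section{Spaces of admissible paths}\label{S:paths}

\subsection*{Basic terminology}
Write $(\sn t,\cs t)$ for $(\sin t,\cos t)$, $(t,1)$ or $(\sinh t,\cosh t)$ according as $K=1,0,-1$. For $w\in S$, let $R_w\in\mathfrak g$ generate the counterclockwise rotation about $w$ with unit angular speed. The map $w\mapsto R_w$ embeds $S$ in $\mathfrak g\cong\R^3$ as the usual sphere, affine plane or hyperboloid. Hence three points are collinear exactly when their images are linearly dependent. For an oriented geodesic $\ell$, define $\lambda_\ell\in\mathfrak g^*$ by letting $\lambda_\ell(R_w)$ be $\sn$ of the signed distance from $w$ to $\ell$, positive on the left. A nonzero $\lambda\in\mathfrak g^*$ which vanishes on some $R_w$ is a positive multiple of some $\lambda_\ell$.

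Set $X=R_c$ and $Y=-R_{c'}$. The \emph{rod} of $h\in G$ is the segment from its \emph{left foot} $hc$ to its \emph{right foot} $hc'$, and its \emph{normal line} is the geodesic containing the rod. Its \emph{right ray} is the open ray which continues the rod beyond $hc'$; on the sphere it ends at $-hc$. The \emph{left ray} is defined similarly. If $w$ is on the left (resp.\ right) ray of the identity, then $R_w$ (resp.\ $-R_w$) is a positive combination of $X$ and $Y$.

A regular curve has curvature in $(\kappa_1,\kappa_2)$ exactly when its frame satisfies $\dot\Gamma=\Gamma(aX+bY)$ with $a,b>0$. We relax this condition.

\begin{defn}
An \emph{admissible path}, or simply a \emph{path}, is a pair $u=(A,B)$ of continuous nondecreasing functions on $[0,1]$ vanishing at $0$. Paths form a closed convex cone $\sr P$ in the uniform norm. Let $\Gamma_u$ solve $d\Gamma=\Gamma(X\,dA+Y\,dB)$, $\Gamma(0)=1$, and let $x(t),y(t)$ be its feet. Put $E(u)=\Gamma_u(1)$ and $M(g)=E^{-1}(g)$. The \emph{length} of $u$ is $A(1)+B(1)$.
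\end{defn}

Occasionally we allow other initial frames, and say so. Concatenation is denoted by juxtaposition, and $X^s,Y^s$ denote rotations through the angle $s\ge0$ about one foot, called the \emph{pivot}. A \emph{word} is a concatenation of these. The reparametrization $\bar u$ of $u$ with constant speed is a Lipschitz function of $u$, and changes of parameter can be interpolated linearly, so we ignore reparametrizations in homotopies. Paths of constant speed and bounded length form a compact set.

A \emph{variation} of $u$ is an element $v=(v_1,v_2)$ of the convex cone generated by $\sr P-u$. The derivative of $\Gamma_u(t)$ in the direction $v$, in the right trivialization, is
\[
\Xi_t(u;v)=\int_0^tR_x\,dv_1-R_y\,dv_2 .
\]
Put $dE(v)=\Xi_1(u;v)$. Both $\Gamma_u$ and $\Xi$ are continuous, uniformly in $t$, under uniform convergence with bounded variation. Call $u$ \emph{regular} if $dE$ maps its variations onto $\mathfrak g$, and let $M^{\rm reg}(g)$ be the set of regular paths in $M(g)$.

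\begin{defn}
A path, with any initial frame, is a \emph{walk along $\ell$} if its left foot stays weakly to the left of $\ell$, its right foot stays weakly to the right, and it only turns about a foot which lies on $\ell$.
\end{defn}

\begin{lem}\label{L:walk}
A path which is not regular is a walk. A walk is an alternating word whose inner letters have angle $\pi$, and whose first and last letters have angles $s,\tau\in[0,\pi]$. Its pivots $p_0,\dots,p_k$ follow each other along $\ell$ at intervals $D$.
\end{lem}
\begin{proof}
If $u$ is not regular, some $\lambda\ne0$ is nonnegative on every $dE(v)$. Put $\phi_X=\lambda(R_x)$ and $\phi_Y=-\lambda(R_y)$. Variations concentrated near one instant give $\phi_X,\phi_Y\ge0$, and then the variation $-u$ gives $\int\phi_X\,dA+\phi_Y\,dB=0$. Thus $\lambda$ vanishes at a point of the rod, we may take $\lambda=\lambda_\ell$, and $u$ is a walk. While one foot of a walk is off $\ell$, it can only turn about the other. Moreover,
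\begin{equation}\label{E:H}
d\phi_X=-H\,dB,\qquad d\phi_Y=H\,dA,\qquad\text{where }H=\lambda_\ell(\Ad_\Gamma[X,Y]).
\end{equation}
When both feet are on $\ell$ we have $H\ne0$, so one of $A,B$ must remain constant for some time.
\end{proof}

We say that this walk has $k$ \emph{switches}, and call it an $X$-walk or a $Y$-walk after its first letter.

\subsection*{Moving the endpoint}
\begin{lem}\label{L:field}
Let $O$ be a set of regular paths and $\xi\in\mathfrak g$. Suppose that each $u\in O$ has a variation $v$ with $dE(v)=\xi$ for which some of the quantities $\|v\|_\infty$, $\sup_t|\Xi_t|$, $\sup_t|\Xi_t(c)|$ are smaller than given continuous functions of $u$. (Here $\Xi_t(c)$ is the value of the Killing field $\Xi_t$ at $c$.) Then on a neighborhood of $O$ there is a field of variations $V$ with $dE(V)=\xi$ and the same bounds, which generates a continuous local semiflow. Locally $V(u)=\sum_jc_j(u)(u_j-u)$, a finite sum, where $c_j\ge0$ and the $u_j$ are smooth with positive derivatives.
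\end{lem}
\begin{proof}
Add to $v$ small multiples of four variations whose images surround $0$. This gives four variations $\mu_j(u_j-u)$ which satisfy the bounds and whose images surround $\xi$. After a small perturbation the $u_j$ are as stated. These properties persist when $u$ moves slightly and $\mu_j,u_j$ are kept fixed. Combine the four variations using the barycentric coordinates of $\xi$, and patch with a locally finite Lipschitz partition of unity. For a short time a trajectory stays in the simplex spanned by its initial point and finitely many $u_j$. There it solves a finite-dimensional Lipschitz equation which depends continuously on the initial point.
\end{proof}

Apply this to the elements of a basis of $\mathfrak g$ and their negatives. Near a compact set of regular paths we obtain a continuous \emph{correction map} $(u,h)\mapsto u^h$, defined for $h\in G$ close to $1$, with $u^1=u$ and $E(u^h)=hE(u)$. The path $u^h$ is a convex combination, with continuous coefficients, of $u$ and finitely many fixed smooth paths with positive derivatives.

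\begin{lem}\label{L:smooth}
The natural map $\sr C(g)\to M^{\rm reg}(g)$ is a weak equivalence.
\end{lem}
\begin{proof}
Describe a curve by its speed and the product of speed and curvature. Then $\sr C(g)$ is a fiber of $E$ in a convex open subset $\sr P^+$ of $C^{r-1}\times C^{r-2}$. This set maps linearly into $\sr P$. Its image consists of regular paths, by Lemma \ref{L:walk}, and includes all smooth paths with positive derivatives. Take a disk in $M^{\rm reg}(g)$ whose boundary, together with a collar, comes from $\sr C(g)$. A partition of unity gives a uniformly close disk in $\sr P^+$ with the same boundary. Join the two disks linearly and restore the endpoints by the correction map, which preserves $\sr P^+$ and is continuous on it.
\end{proof}

Since $\sr C(g)$ is a metrizable Banach manifold, it has the homotopy type of a CW complex \cite{Pa}. It is therefore enough to find its weak homotopy type.

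\subsection*{Adding loops}
\begin{lem}\label{L:loops}
Every relative homotopy class of the map $M(g)\to\Omega(g)$ is killed by prefixing $X^{2\pi n}$, for some $n$.
\end{lem}
\begin{proof}
Let $\Lambda$ be a full turn about a point of the left ray. It is regular, and homotopic to $X^{2\pi}$ through closed paths. The correction map gives paths $\Lambda^h$ with $E(\Lambda^h)=h$ for $h$ near $1$. Cut the members $\Gamma$ of a compact family in $\Omega(g)$ into $n$ short pieces. Translate a piece to $\Gamma_j\colon[0,1]\to G$, going from $1$ to $h_j$. The family $\Lambda^{h_1}\cdots\Lambda^{h_n}$ lies in $M(g)$. The homotopy
\[
s\mapsto\Gamma_j|_{[0,s]}\ \Lambda^{\Gamma_j(s)^{-1}h_j}
\]
joins $\Lambda^{h_j}$ to $\Gamma_j\Lambda$. Sliding all loops to the beginning then gives $\Lambda^n\Gamma$. These homotopies consist of admissible paths whenever $\Gamma$ is admissible.
\end{proof}

\section{Diffuse paths}\label{S:diffuse}

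For $h\in G$, let $z(h)=h^{-1}c$ be the position of $c$ as seen from the frame $h$. It is invariant under $h\mapsto e^{fX}h$. For a path, write $z(t)=z(\Gamma(t))$. Choose a point $w_*$ on the right ray of the identity and a small open disk $\Delta$ centered at $w_*$, whose closure meets the normal line in a segment $J$ of the right ray.

\begin{defn}
A path, with any initial frame, is \emph{diffuse} if there is a time interval during which $z(t)\in\Delta$ and at whose ends $z(t)$ lies strictly on opposite sides of $J$. The diffuse paths in $M(g)$ form an open subset $\sr D(g)$.
\end{defn}

During a walk along $\ell$, the right ray stays weakly to the right of $\ell$. So the walk is not diffuse if $c$ is strictly to the left of $\ell$ and, by a limit argument, also if $c\in\ell$. In particular, diffuse paths starting at the identity are regular.

\begin{prop}\label{P:diffuse}
For every $g$, the map $\sr D(g)\to\Omega(g)$ is a weak equivalence. Moreover, for some $n$ the path $X^{2\pi n}$ can be joined in $M(1)$ to a diffuse path.
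\end{prop}
\begin{proof}
Let $u$ be diffuse, and choose an instant when $z(t)=w\in J$. Write $-R_w=aX+bY$; the coefficients are positive and bounded independently of $u$. Let $v=(a\zeta,b\zeta)$, where $\zeta$ increases from $0$ to $1$ in a very short interval around that instant. Then $\Xi_t(u;v)$ is uniformly close to $-\zeta(t)X$, a field which vanishes at $c$. Since $u$ is regular, a small change of $v$ gives $dE(v)=-X$.

Define the \emph{depth} of $u$ as the uniform distance from its curve $z$ to the closed set of continuous curves in $S$ which do not cross $J$ in the above sense. By Lemma \ref{L:field} there is a bounded field $V$ on the diffuse paths, with $dE(V)=-X$, which moves the curve $z$ at a speed smaller than the depth. The depth thus decays at most exponentially, and the flow $\Phi_s$ is defined for all $s\ge0$. The homotopies $X^s\Phi_s(u)$ and $\Phi_s(X^su)$, $0\le s\le2\pi$, show that prefixing $X^{2\pi}$ is a homotopy equivalence of $\sr D(g)$ with itself. The same is clearly true for $\Omega(g)$.

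Every element of $G$ is the endpoint of a word, because $X$ and $Y$ generate $G$ and have period $2\pi$. Hence there is a closed diffuse word. The loops $X^{2\pi}$ and $Y^{2\pi}$ represent opposite generators of $\pi_1G$, so we can make this word null-homotopic in $G$ by adding loops. Lemma \ref{L:loops} now gives the second assertion.

Prefixing this homotopy deforms $X^{2\pi n}M(g)$ into $\sr D(g)$, and keeps diffuse paths diffuse. Together with Lemma \ref{L:loops}, this shows that $\sr D(g)\to M(g)\to\Omega(g)$ induce weak equivalences of the mapping telescopes of the prefix map. The first and last telescopes are equivalent to $\sr D(g)$ and $\Omega(g)$.
\end{proof}

\subsection*{Rotation number}
Let $G_*=G$ if $K\le0$, and $G_*=\{h:z(h)\ne w_*\}$ on the sphere. In all cases $G_*\cong\R^2\times\Ss^1$. Let $\tilde G$ be its universal cover. Left multiplication by $e^{fX}$ lifts to $\tilde G$, and $f=2\pi$ gives a generator of the deck group.

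\begin{lem}\label{L:rot}
Fix a compact subset of $\{h:z(h)\notin J\}$. Every non-diffuse path, with any initial frame, which starts with $z\notin\Delta$ and ends in this set determines a homotopy class of paths in $G_*$. There is $\eps_0>0$, independent of the lengths, such that two such paths whose frames are uniformly $\eps_0$-close determine the same class, once their ends are joined by short arcs.
\end{lem}
\begin{proof}
Only the sphere needs an argument. During a visit to $\Delta$, the point $z(t)$ stays in one closed half-disk. The left foot only moves forward and perpendicularly to the rod. Hence $d(z(t),c)=d(c,x(t))$ is nondecreasing in one half-disk and nonincreasing in the other.

Suppose that two $\eps$-close paths, possibly equal, stay in opposite closed half-disks during an interval. Then both stay within $O(\eps)$ of $J$. The function $d(\cdot,c)$ is a coordinate along $J$, and by the opposite monotonicities it changes by $O(\eps)$. So $z(t)$ moves by $O(\eps)$. Consequently, any visit which comes from outside $\Delta$ and gets close to $w_*$ has a well-defined side, and uniformly close paths have the same side. Push $z$ slightly to that side during each such visit. A closed half-disk minus $w_*$ is contractible, so the resulting class in $G_*$ is well defined and is the same for close paths.
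\end{proof}

Thus a non-diffuse $u\in\sr P$ with $z(1)\notin J$ has a \emph{lifted endpoint} $\tilde E(u)\in\tilde G$, which depends continuously on $u$. For $K\le0$ it is defined for all paths. If $\tilde g\in\tilde G$ lies over $g$ and $z(g)\notin J$, put
\[
\sr Z(\tilde g)=\{u\text{ non-diffuse}:\tilde E(u)=\tilde g\},\qquad
\sr Y(\tilde g)=\sr D(g)\cup\sr Z(\tilde g).
\]
The sets $\sr Y(\tilde g)$ form an open cover of $M(g)$, and any two of them meet exactly in $\sr D(g)$.

\begin{lem}\label{L:nil}
There is $n$ such that, for every $\tilde g$, the prefix map $\sr Y(\tilde g)\to\sr Y(e^{2\pi nX}\tilde g)$ can be deformed into $\sr D(g)$ by a homotopy which keeps diffuse paths diffuse.
\end{lem}
\begin{proof}
Take the homotopy of Proposition \ref{P:diffuse} from $X^{2\pi n}$ to a diffuse path. Stop it at a diffuse path very shortly after the infimum of the times at which it is diffuse. By Lemma \ref{L:rot}, its non-diffuse members then have the same lifted endpoint as $X^{2\pi n}$. Prefix this homotopy.
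\end{proof}

\section{Walks}\label{S:walks}

Suppose that $z(h)$ is not on the closed right ray. Transport the direction of the initial rod in parallel along the shortest geodesic from $c$ to $hc$, and let $\varphi(h)$ be the angle from the result to the rod of $h$. This function is continuous, satisfies $\varphi(e^{fX}h)=\varphi(h)+f$, and lifts to a real function on the corresponding part of $\tilde G$, with $\varphi(1)=0$.

If $z$ is off the normal line, then $\varphi\equiv\psi+\gamma_1\pmod{2\pi}$ in the notation of the introduction. We call $\theta=\varphi-\gamma_1$ the \emph{level} of a point of $\tilde G$, and use $(z,\theta)$ as coordinates. The path which defines $\Omega_\theta$ ends at level $\theta$. The level of a walk is that of its lifted endpoint.

\begin{lem}\label{L:level}
Consider a walk along $\ell$, with any initial frame, and suppose that $c$ is strictly to the left of $\ell$. Let $\beta$ be a continuous polar angle on $\ell$.
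\begin{enumerate}
\item[(a)] On the sphere, $\varphi$ increases by at least $DL/\pi-C$, where $L$ is the length and $C$ is a constant.
\item[(b)] Suppose that it is a $Y$-walk from the identity with $k$ switches, that $\beta(c')=0$, and that it ends with $z$ off the normal line. Then its level is $\beta(p_k)$ for odd $k$, and $\beta(p_k)-\omega$ for even $k$.
\end{enumerate}
\end{lem}
\begin{proof}
While the pivot is $x$, we have $\varphi-\beta(x)\equiv\gamma_1$. This is never $\pm\pi$, since the rod points weakly to the right of $\ell$ and $c$ is on the left. While the pivot is $y$, we have $\varphi-\beta(y)\equiv\gamma_1-\omega$ if $c,x,y$ are not collinear. This lies in $(-\pi,\pi)$ because $\gamma_1$ and $\omega$ have the same sign. If they are collinear, then $c$ lies on the same side of $y$ as $x$, and $\varphi-\beta(y)\equiv0$. At a switch, $\beta(y)-\beta(x)=\omega$. Hence $\varphi-\beta(\text{pivot})$ stays in a single interval $2\pi m+(-\pi,\pi)$, with $m=0$ in case (b). This proves (b). It also proves (a), since on the sphere $\beta$ increases by $\pi$ along each arc of $\ell$ of length $\pi$.
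\end{proof}

The conditions imposed on $c$ in the definition of a generic $g$ involve only $z(g)$. When they hold, we say that $z$ is generic.

\begin{lem}\label{L:active}
If $z$ is generic, the walks ending over $z$ are as follows: for each active $k$ there is one $Y$-walk with $k$ switches. It has $s,\tau\in(0,\pi)$ and level $\psi_k$. If $g$ is generic, no walk ends at $g$.
\end{lem}
\begin{proof}
If $c\in\ell$, then $c$ is a multiple of $D$ away from the last pivot, which is excluded. So we have a $Y$-walk with $0<s<\pi$. The possibilities $k=0$, $\tau\in\{0,\pi\}$ and, on the sphere, $kD\in\pi\Z$ are also excluded by genericity. The arc of $\ell$ from $c'$ to $p_k$ shows that $k$ is solvable. The final rod makes the angle $\alpha_k-\pi+\gamma_k$ with $\ell$, so it points to the right exactly when $k$ is active. The level is given by Lemma \ref{L:level}. Finally, the last pivot of any walk is a multiple of $D$ away from $c$ or $c'$.
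\end{proof}

\begin{lem}\label{L:order}
Take two $Y$-walks with $k<k'$ switches and first angles in $(0,\pi)$, ending over the same $z$, which is off the normal line. The level of the first is at most that of the second. Equality is possible only if $k'=k+1$ and one of them ends with both feet on its geodesic.
\end{lem}
\begin{proof}
Rotate about $c$ so that the final rods coincide. Let $F,F'$ be the last pivots and $\omega'\in\{0,\pm\omega\}$ the polar angle from $F$ to $F'$. Let $\beta,\beta'$ be the angles swept out by the two chains of pivots. The difference of levels is $\beta'-\beta-\omega'$. Assume that it is $\le0$. Let $Q_j$ be the circle about $c$ of radius $D$ or $\pi-D$, according as $j$ is even or odd. For $q\in Q_j$, the distance to a foot increases strictly with the polar angle between them, in $[0,\pi]$.

Suppose first that $kD,k'D\in[j\pi,(j+1)\pi]$, or that $K\le0$ and $j=0$. The distance to $F$ equals $kD-j\pi$ at the angle $\beta-j\pi$, and similarly for $F'$. Since $\beta'\le\beta+\omega'$, there is $q\in Q_j$ whose angle to $F$ lies in $[0,\beta-j\pi]$ and whose angle to $F'$ lies in $[\beta'-j\pi,\pi]$. Then
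\[
k'D-j\pi\le d(q,F')\le d(q,F)+d(F,F')\le kD-j\pi+D .
\]
Equality must hold throughout. So $k'=k+1$, the levels agree, and $q$ lies on both geodesics and is collinear with $F,F'$. This is the stated conclusion.

Otherwise $kD<j\pi<k'D$ for some $j$, whence $\beta<j\pi<\beta'\le\beta+\omega'$. Let $q,q'\in Q_j$ be the points of the two geodesics at distance $j\pi$ from their first pivots. The polar angles of $F,q,q',F'$ are in this order. The rod is weakly to the right of the geodesic of the walk whose last pivot is $x$, and weakly to the left of the other one. So, as seen from $c$, it passes at or beyond one of $q,q'$, and at or before the other. It therefore meets $Q_j$ at a point $w$ whose angle is between those of $q$ and $q'$. Thus
\[
(k'-k)D=d(F,q)+d(q',F')\le d(F,w)+d(w,F')=D .
\]
It follows that $k'=k+1$ and $q=w=q'$, and we reach the same conclusion.
\end{proof}

For generic $z$, the levels $\psi_k$ of the active integers thus increase strictly with $k$. Their indices are nondecreasing.

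\section{Morse theory}\label{S:morse}

Let $\sr F\subset\tilde G$ be the set of lifted endpoints of walks with $z(1)\notin J$. Let $\sigma(u)$ be the radius of the largest ball about $0$ contained in the closure of $\{dE(v):\operatorname{Var}(v)\le1\}$. It vanishes exactly when $u$ is not regular, as is the case for walks.

\begin{lem}\label{L:compact}
Let $\sr K\subset\tilde G$ be compact, with $z\notin J$ on $\sr K$, and let $\sigma(u_n)\to0$. If $K\le0$, suppose that $\tilde E(u_n)\in\sr K$. On the sphere, suppose that the frames of $u_n$ are uniformly $o(1)$-close to those of non-diffuse paths $u_n'$ with $\tilde E(u_n')\in\sr K$. Then a subsequence of $\bar u_n$ converges to a walk with lifted endpoint in $\sr K$.
\end{lem}
\begin{proof}
There are unit covectors $\lambda_n$ with $\lambda_n(dE(v))\ge-o(1)$ whenever $\operatorname{Var}(v)\le1$. As in Lemma \ref{L:walk}, the corresponding functions satisfy $\phi_X,\phi_Y\ge-o(1)$ everywhere, and $\int\phi_X\,dA+\phi_Y\,dB\le o(1)$ on every subpath of length at most $1$. A limit of the $\lambda_n$ vanishes at a point of the initial rod. Hence, after passing to a subsequence and rescaling by bounded factors, $\lambda_n=\lambda_{\ell_n}$.

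All rods of $u_n$ come within $o(1)$ of $\ell_n$. Use translations along $\ell_n$ and the compactness of paths of bounded length. It follows that, for fixed $L$, every subpath of $u_n$ of length at most $L$ is uniformly $o(1)$-close to a walk along $\ell_n$. In view of Lemma \ref{L:rot}, it remains to bound the lengths.

A walk advances by $2D$ along its geodesic in length $2\pi$. If $K\le0$, the lengths are therefore bounded because the endpoints are.

On the sphere, choose a continuous $\varphi_*\colon\tilde G\to\R$ with $\varphi_*(e^{fX}h)=\varphi_*(h)+f$. Off the segment from $w_*$ to $-c$, it differs from $\varphi$ by a continuous function of $z$. Cut $u_n$ into subpaths of length between $L$ and $L+4\pi$, apart from two shorter ones at the ends. Make the cuts where the nearby walks are in the middle of a $Y$-arc. There $z$ is at a definite distance from $\Delta$ and from that segment, because $c$ is to the left of $\ell_n$ up to $o(1)$. Move each of the nearby walks slightly so that $c$ is strictly to the left of its geodesic. By Lemmas \ref{L:level}(a) and \ref{L:rot}, $\varphi_*$ increases by at least $1$ along each corresponding full subpath of $u_n'$, if $L$ is large. The two end subpaths contribute bounded amounts. As $\varphi_*$ is bounded on $\sr K$, so is the number of subpaths.
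\end{proof}

In particular, $\sr F$ is closed over $\{z\notin J\}$, and the walks ending in a compact subset of this region have boundedly many switches.

\subsection*{The neighborhood of a walk}
Let $z(g)$ be generic, and consider the pairs $(u,f)\in\sr P\times\R$ with $E(u)=e^{fX}g$. Let $(u^*,f^*)$ be such a pair, where $u^*$ is the walk of an active integer $k$, with constant speed. Let $N_\rho$ be the set of pairs with $\|\bar u-u^*\|_\infty+|f-f^*|<\rho$.

\begin{lem}\label{L:local}
There is an embedded disk $e$ of pairs, of dimension $\iota(k)$ and centered at $(u^*,f^*)$, on which $f=f^*-|\zeta|^2$ in suitable coordinates $\zeta$. For small $\rho$ there is a deformation of $N_\rho$ into $e$ which stays close to $u^*$, fixes $e\cap N_\rho$ and never increases $f$.
\end{lem}
\begin{proof}
We first deform to words. Cut $[0,1]$ at the middle of each inner arc of $u^*$. This gives intervals $I_1,\dots,I_k$, each containing one switch. Reparametrize $u=(A,B)$ so that $A+B=Lt$. On each $I_j$, replace $u$ by the two-letter word with the same increments of $A$ and $B$, the letters being in the same order as in $u^*$. Call the result $u_0=(A_0,B_0)$, and put $W=B-B_0$ and $u_r=u_0+r(u-u_0)$. On each $I_j$ the function $W$ has a fixed sign and vanishes at the ends. Also, $|W|$ increases up to the switch of $u_0$ and then decreases.

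Multiply $dB$ on $I_1$ by $1+\mu_1$, and the measure of the last letter on $I_k$ by $1+\mu_2$. Near $u^*$, the derivatives $\partial_{\mu_1}E$, $\partial_{\mu_2}E$ are close to nonzero multiples of $R_{p_0}$, $R_{p_k}$. Together with $X=R_c$ they form a basis, since $p_0,p_k,c$ are not collinear. By the implicit function theorem we can solve $E=e^{fX}g$ for $\mu_1,\mu_2,f$ as functions of $r$, with $\mu_1=\mu_2=0$ at $r=1$.

Integration by parts gives
\[
\partial_rE=-\sum_jL_j\int_{I_j}W\,\Ad_\Gamma[X,Y]\,dt,
\]
with constants $L_j$ close to $L$. By \eqref{E:H}, along $u^*$ we have $H=\pm\sn D\cos\vartheta$ on $I_j$, where $\vartheta$ is the angle from the switch. The sign is $+$ at a switch from $Y$ to $X$, where $W\le0$, and $-$ at the others, where $W\ge0$. The sets $\{|W|>\text{const}\}$ are intervals around the switch of $u_0$, and on them $|\vartheta|$ is bounded away from $\pi$. The mean of $\cos\vartheta$ over such an interval is bounded below by a positive constant. Hence, for $\rho$ small,
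\[
\lambda_\ell(\partial_rE)\ge C^{-1}\!\int|W|,\qquad|\partial_rE|\le C\!\int|W| .
\]
The covector which annihilates $\partial_{\mu_1}E$ and $\partial_{\mu_2}E$ can be taken close to $\lambda_\ell$, and $\lambda_\ell(X)>0$. Therefore $df/dr\ge0$. Decreasing $r$ to $0$ and reparametrizing, we deform $N_\rho$ into the manifold $\Sigma$ of pairs given by words with $k+1$ letters close to $u^*$. The deformation fixes $\Sigma$.

The manifold $\Sigma$ is parametrized by the shape of the chain of pivots $p_0,\dots,p_k$. Let $l$, close to $kD$, be the length of the geodesic from $p_0$ to $p_k$ which follows the chain. Since $d(c,p_0)$ and $d(c,p_k)$ are fixed, the law of cosines makes $f$ a function of $l$ with positive derivative. The signed distances $\eta_1,\dots,\eta_{k-1}$ of the inner pivots from this geodesic are coordinates on $\Sigma$. With $\eta_0=\eta_k=0$,
\[
l=kD-\frac1{2\sn D}\sum_{j=0}^{k-1}\Big(\cs D\,(\eta_j^2+\eta_{j+1}^2)-2\eta_j\eta_{j+1}\Big)+O(|\eta|^3).
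\]
The sum is a quadratic form with eigenvalues $2\cs D-2\cos(j\pi/k)$, $1\le j\le k-1$. None vanishes, and exactly $\iota(k)$ are positive. So $f|_\Sigma$ has a nondegenerate critical point of index $\iota(k)$. Apply the Morse lemma and contract the ascending coordinates.
\end{proof}

\subsection*{Changing the final frame}
A \emph{monotone line} is an arc $\tilde g_f$, $a\le f\le b$, along which $z\notin J$ and which has the form $e^{fX}\tilde g$ or $\tilde ge^{fZ}$, with $Z$ a nonnegative combination of $X$ and $Y$. Prefixing or appending the corresponding arc defines a map $\sr Y(\tilde g_a)\to\sr Y(\tilde g_b)$. By Proposition \ref{P:diffuse}, it restricts to a weak equivalence on the diffuse paths.

\begin{prop}\label{P:morse}
\begin{enumerate}
\item[(a)] If a monotone line misses $\sr F$, this map is a weak equivalence.
\item[(b)] Suppose that $\tilde g_f=e^{fX}\tilde g$ with $z$ generic, and that the line meets $\sr F$ only at an interior point, the endpoint of the walk of the active integer $k$. Then, up to weak equivalence, $\sr Y(\tilde g_b)$ is obtained from $\sr Y(\tilde g_a)$ by attaching a cell of dimension $\iota(k)$.
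\end{enumerate}
\end{prop}
\begin{proof}
Extend the line slightly below $a$, and write its projection as $g_f=e^{f\xi}g$. Let $\sr Y,\sr Z,\sr D$ be the spaces of pairs $(u,f)$ with $u$ in $\sr Y(\tilde g_f)$, $\sr Z(\tilde g_f)$, $\sr D(g_f)$ respectively. A superscript $s$ denotes the part where $f\le s$. Adding arcs deforms $\sr Y^s$ onto $\sr Y(\tilde g_s)$, and turns the inclusion $\sr Y^a\subset\sr Y^b$ into the given map. The inclusion $\sr D^a\subset\sr D^b$ is a weak equivalence.

(a) By Lemma \ref{L:compact}, there is $\eta>0$ such that $\sigma\ge\eta$ on the following neighborhood $\sr N$ of $\sr Z$. If $K\le0$, it is the open and closed set of all pairs with $\tilde E(u)=\tilde g_f$. On the sphere, it consists of the pairs within $\eta$ of $\sr Z$, distance being measured by $f$ and by the uniform distance between frames. By Lemma \ref{L:rot}, $\sr N\subset\sr Y$ if $\eta$ is small.

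Lemma \ref{L:field} gives a field $V$ on $\sr N$ with $dE(V)=-\xi$ and $\|V\|_\infty$ bounded. On the sphere we can bound $\sup_t|\Xi_t|$ too, because $\Ad$ is isometric. Multiply the field $(V,-1)$ by a Lipschitz cutoff which vanishes near the lower end of the line. On the sphere, let the cutoff also be supported within $3\eta/4$ of $\sr Z$. Take it equal to $1$, for $f$ near or above $a$, within $\eta/2$ of $\sr Z$ on the sphere and on all of $\sr N$ otherwise. The resulting flow preserves $\sr Y$, has bounded speed and does not increase $f$. So there is $\eps>0$ such that a trajectory of duration $3\eps$ which ends in $\sr Z$ with $f\ge a$ has $\dot f=-1$ throughout. By subdividing the line we may assume that $b-a\le2\eps$.

Take a disk in $\sr Y^b$ with boundary in $\sr Y^a$. After the flow, each of its points is diffuse or has $f<a$. The parameters where $f\ge a$ thus form a compact set which is mapped into $\sr D$. On a polyhedral neighborhood of this set, compress the disk into $\sr D^a$, keeping fixed the frontier of the neighborhood and the boundary of the disk. This is possible since $\sr D^a\subset\sr D^b$ is a weak equivalence. The disk now lies in $\sr Y^a$.

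(b) By (a), we may take $[a,b]=[f^*-\eps,f^*+\eps]$ with $\eps$ as small as we please. Choose $\rho$ so that Lemma \ref{L:local} applies to $N_{5\rho}$ and its deformation stays in the interior of $\sr Z$. This is possible because $z(t)$ avoids $J$ along $u^*$. By Lemma \ref{L:compact}, the construction in (a) works outside $N_\rho$. Cut off the field further, so that it vanishes on $N_{2\rho}$ and is unchanged outside $N_{3\rho}$. Let $\eps$ be so small that no trajectory joins $N_{3\rho}$ to the complement of $N_{4\rho}$ in time $3\eps$, and that the cell $e_0=e\cap\{f\ge a\}$ lies in $N_\rho$.

Apply the flow for time $3\eps$, and then the deformation of Lemma \ref{L:local}, performed fully on $N_{4\rho}$ and tapered off inside $N_{5\rho}$. Both preserve $\sr Y^a\cup e_0$. Afterwards each point of $\sr Y^b$ is diffuse, or has $f<a$, or lies in $e_0$. The cell $e_0$ is disjoint from the closure of $\sr D$, so we can compress the diffuse part of any disk as before. Hence $\sr Y^a\cup e_0\subset\sr Y^b$ is a weak equivalence.
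\end{proof}

\begin{cor}\label{C:const}
The weak homotopy type of the pair $(\sr Y(\tilde g),\sr D(g))$ is locally constant on $\{z\notin J\}\smallsetminus\sr F$.
\end{cor}
\begin{proof}
The map $(t_1,t_2,t_3)\mapsto e^{t_1X}e^{t_2Y}e^{t_3X}$ is open at small positive arguments. So any two sufficiently close points can be joined to a common third point by short words. Apply Proposition \ref{P:morse}(a).
\end{proof}

\section{The homotopy type}\label{S:type}

On the sphere two cells can have the same dimension. The next lemma lets us avoid stopping between them. Recall that $\delta=\pi-D$. For $k\delta\notin\pi\Z$ we have $\iota(k)=\lfloor k\delta/\pi\rfloor$ and
\begin{equation}\label{E:sign}
(-1)^{\iota(k)}=(-1)^{k-1}\sgn\sin kD .
\end{equation}

\begin{lem}\label{L:double}
On the sphere, let $z$ be generic and let $k<k'$ be active with $\iota(k)=\iota(k')=i$. Then $k'=k+1$. Each point $(z,\theta)$ with $\psi_k<\theta<\psi_{k+1}$ can be joined, in $\{z\notin J\}\smallsetminus\sr F$, to a point $(z',\theta')$ with the following properties: $z'$ is generic, at most one integer of index $i$ is active at $z'$, and $\theta'$ separates the levels of those of smaller index from the levels of those of larger index.
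\end{lem}
\begin{proof}
We keep the final rod fixed and regard $z$ as the position of $c$. Let $F_n$ be $x$ for odd $n$ and $y$ for even $n$. Define $\rho_n\in[i\pi,(i+1)\pi]$ by $\cos\rho_n=(-1)^{n-1}\cos r_n$. Since $d(x,-y)=\delta$, we have $|\rho_0-\rho_1|\le\delta$. Suppose that $n\delta\in[i\pi,(i+1)\pi]$, and let $q$ be a point $nD$ away from $F_n$ along a geodesic. The triangle inequality for $c$, $-q$ and $(-1)^{n-1}F_n$ gives
\begin{equation}\label{E:tri}
|\rho_n-n\delta|\le\pi-d(c,q).
\end{equation}
In particular $|\rho_n-n\delta|<\delta$ if $n$ is solvable, the triangle being nondegenerate. So two solvable integers of index $i$ differ by less than $2$ if they have the same parity, and by less than $3$ otherwise. Hence $k'=k+1$.

\emph{Step 1: the position of $c$.} For $\tau\in[0,\pi]$, let $\ell_n(\tau)$ be the geodesic of a walk which ends by turning through $\tau$ about $F_n$. Let $q_n(\tau)$ be its point $nD$ behind $F_n$. Then $\ell_k(\pi)=\ell_{k+1}(0)$ and $\ell_k(0)=\ell_{k+1}(\pi)$ are the normal line with its two orientations, and $q_k(\pi)=q_{k+1}(0)$. The point $q_n(\tau)$ moves to the left of $\ell_n(\tau)$ with velocity $(-1)^{n-1}\sin nD$. By \eqref{E:sign}, $d(c,q_n(\tau))$ is strictly monotone while $c$ is to the left of $\ell_n(\tau)$, in the same sense for $n=k$ and $n=k+1$. Also, $c$ changes sides exactly once as $\tau$ runs over $[0,\pi]$.

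Our two walks give $d(c,q_k(\tau))=D=d(c,q_{k+1}(\tau'))$. By monotonicity $c$ cannot be to the left of $\ell_k(\pi)$, so it is to the left of $\ell_k(0)$. Monotonicity on $[0,\tau]$ and on $[\tau',\pi]$ then shows that one of $q_k(0)$, $q_{k+1}(\pi)$ is at distance greater than $D$ from $c$. The first of these points is $(k-1)D$ behind $F_{k-1}$, and the second is $(k+2)D$ behind $F_{k+2}$. Comparing \eqref{E:tri} with the solvability of $k+1$, respectively $k$, we find that $(k-1)\delta<i\pi$ or $(k+2)\delta>(i+1)\pi$. That is,
\begin{equation}\label{E:alt}
\sin(k-1)D\,\sin(k+1)D<0\qquad\text{or}\qquad\sin kD\,\sin(k+2)D<0 .
\end{equation}

\emph{Step 2: a point where one walk disappears.} Let $U$ be the set of positions of $c$, to the left of $\ell_k(0)$, for which $\cos r_n$ lies strictly between $\cos(n-1)D$ and $\cos(n+1)D$ for $n=k,k+1$. It is open, and convex in the coordinates $(r_0,r_1)$. In $U$ the solvable integers of index $i$ are $k$ and $k+1$. Let $U_0$ be the component, containing $z$, of the open subset where both are active.

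By Step 1, a walk can cease to be active in $U$ only when $\tau=0$ or $\tau'=\pi$, that is, on the circles of radius $D$ about $q_k(0)$ and $q_{k+1}(\pi)$. It does so when its circle is crossed. In the first case of \eqref{E:alt}, the first circle enters $U$ near the point $D$ behind $q_k(0)$, by the law of cosines. In the second case, the second circle enters $U$ near the point $D$ ahead of $q_{k+1}(\pi)$. So $U_0$ is not dense in $U$, and its frontier in $U$ is uncountable.

If one of these two circles is centered at $\pm x$ or $\pm y$, then it is one of the circles bounding $U$, and misses $U$. We can therefore choose a frontier point $z_1\in U$ of $U_0$ which is not a multiple of $D$ away from $x$ or $y$. All walks over $z_1$ are $Y$-walks with $0<s<\pi$. One of our two walks has become a walk with $k-1$ or $k+2$ switches, so Lemma \ref{L:order} gives $\psi_k<\psi_{k+1}$ at $z_1$. It also shows that no walk over $z_1$ has a level strictly between these. Fix $\theta'$ in this interval, and take a generic $z'$ near $z_1$ where not both integers are active. Since $\sr F$ is closed, $(z_1,\theta')$ has a neighborhood disjoint from $\sr F$. The required separation of levels at $z'$ follows from that at $z_1$, by Lemma \ref{L:compact}.

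\emph{Step 3: the connecting path.} It remains to see that the connected set where $z\in U_0$ and $\psi_k<\theta<\psi_{k+1}$ misses $\sr F$. A $Y$-walk with $n$ switches over $U_0$ is a limit of such walks with $s,\tau\in(0,\pi)$. By Lemma \ref{L:order}, its level is at most $\psi_k$ if $n\le k$, and at least $\psi_{k+1}$ otherwise. An $X$-walk with $n\ge1$ switches has a level between those of two $Y$-walks, with $n-1$ and $n+1$ switches. These are obtained by deleting its first letter, and by enlarging that letter to $Y^0X^\pi$. This leaves only $n\in\{k,k+1\}$. But an $X$-walk with $n$ switches has $\cos r_{n+1}=\cos nD$, which is impossible in $U$ for these $n$. An $X$-walk without switches ends with $z=c$, which is not in $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Fix a generic $z$, and write $\sr Y_\theta$ for $\sr Y(z,\theta)$. We identify all the sets of diffuse paths with one space $\sr D$, by means of Proposition \ref{P:diffuse}. Its components are simply connected, since $\pi_2G=0$.

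All $\psi_k$ exceed $-\pi$. For very negative $\theta$, the map $\sr Y_\theta\to\sr Y_{\theta+2\pi n}$ is thus a weak equivalence by Proposition \ref{P:morse}(a), and it deforms into $\sr D$ by Lemma \ref{L:nil}. So $\sr D\to\sr Y_\theta$ is a weak equivalence. As $\theta$ increases, a cell of dimension $\iota(k)$ is attached at each level $\psi_k$, by Lemma \ref{L:active} and Proposition \ref{P:morse}(b). By Lemma \ref{L:order}, the cells come in order of nondecreasing dimension. By Lemma \ref{L:nil} again, the limit $\sr Y_\infty$ is weakly equivalent to $\sr D$. The Euler characteristic of $(\sr Y_\theta,\sr D)$ is $\chi(\theta)$.

Suppose that the last cell below $\theta$ has dimension $i$, and that all later cells have larger dimension. Then $(\sr Y_\infty,\sr Y_\theta)$ is $i$-connected, so $(\sr Y_\theta,\sr D)$ is $(i-1)$-connected. Its homology is concentrated in degree $i$, where it is free of rank $(-1)^i\chi(\theta)$. It vanishes if no later cell has dimension $i+1$. The map $\sr Y_\theta\to\sr Y_\infty\simeq\sr D$ is a homotopy retraction. If $i\ge2$, all components of $\sr Y_\theta$ are simply connected. By the Hurewicz theorem and the retraction, a basis of $H_i(\sr Y_\theta,\sr D)$ is represented by spheres, and Whitehead's theorem gives
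\begin{equation}\label{E:wedge}
\sr Y_\theta\simeq\sr D\vee\bigvee^{|\chi(\theta)|}\Ss^{m(\theta)}\qquad\text{relative to }\sr D .
\end{equation}
For $i\le1$ this is immediate, since we have only attached points or a graph. The spheres are wedged onto the component $\Omega_\theta$, which contains the frames of all paths in $\sr Z(z,\theta)$.

If instead $\theta$ lies between two cells of dimension $i$, Lemma \ref{L:double} and Corollary \ref{C:const} identify $(\sr Y_\theta,\sr D)$ with a pair of the kind just treated. That pair is a wedge of spheres of dimension $i$ or $i-1$, possibly empty. Its Euler characteristic is $\chi(\theta)$, so \eqref{E:wedge} holds in this case too.

If $g$ is generic, then $M(g)=M^{\rm reg}(g)$ by Lemma \ref{L:active}. This space is covered by the open sets $\sr Y_\theta$, $\theta\in\psi+2\pi\Z$, which meet pairwise in $\sr D(g)$. The first assertion follows from \eqref{E:wedge} and Lemma \ref{L:smooth}.

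Now let $g$ be arbitrary. Write $g_\eps=ge^{-\eps Z}$, where $Z$ is a positive combination of $X$ and $Y$. As seen from $g_\eps$, the points $c,c'$ move along orbits of $Z$. Except for countably many directions of $Z$, neither orbit lies in the normal line or in one of the countably many forbidden circles. Each condition for genericity is analytic, and so fails only at isolated values of $\eps$. Choose $J$ and $\eps_1>0$ so that $z(g_\eps)\notin J$ for $0\le\eps\le\eps_1$.

Let $\sr T$ be the space of pairs $(u,\eps)$ with $0<\eps\le\eps_1$ and $E(u)=g_\eps$, and let $\sr T'=\sr T\cup(M^{\rm reg}(g)\times\{0\})$. Appending arcs of $Z$ produces regular paths, and deforms $\sr T'$ onto $M^{\rm reg}(g)$. A flow from Lemma \ref{L:field} pushes any compact family in $\sr T'$ into $\sr T$, preserving $\sr T$. Hence $\sr C(g)$ is weakly equivalent to $\sr T$.

For each lift $\tilde g_\eps$, the sets $\sr Y(\tilde g_\eps)$ make up an open subset of $\sr T$. These subsets cover $\sr T$ and meet pairwise in its diffuse part. The walks ending on a fixed lift have boundedly many switches, so $\tilde g_\eps\notin\sr F$ for all small $\eps>0$. By Proposition \ref{P:morse}(a), the corresponding open subset is weakly equivalent to $\sr Y(\tilde g_\eps)$ for every such $\eps$, compatibly with the diffuse parts. The second assertion now follows from \eqref{E:wedge}.
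\end{proof}

\section{Special cases}\label{S:special}

\begin{proof}[Proof of Corollary \ref{C:nonpos}]
Let $g$ be generic. For $K\le0$, solvability means that $(k-1)D<r_k<(k+1)D$. So at most one odd and one even integer are active. Since the cells cancel, there are either none, or two consecutive ones $k,k+1$. Then $\chi(\theta)\ne0$ exactly when $\psi_k<\theta<\psi_{k+1}$, and this gives one sphere $\Ss^{k-1}$. Both $\beta_k$ and $\beta_{k+1}$ lie in $(0,\pi)$, so this interval is shorter than $2\pi$ and contains at most one admissible $\theta$. The case of arbitrary $g$ follows from the second part of Theorem \ref{T:main}.
\end{proof}

\begin{exm}
For locally convex curves on the sphere, $D=\pi/2$. Only the odd integers are solvable, with $\alpha_k=\pi/2$, $\psi_k=k\pi/2$ and $\iota(k)=(k-1)/2$. They are all active if $|\gamma_1|<\pi/2$, and none is otherwise. So there are no spheres unless $|\gamma_1|<\pi/2$ and $\cos\psi<0$. In that case $\Ss^0,\Ss^2,\Ss^4,\dots$ are wedged alternately onto the two components of $\Omega(g)$. This agrees with Saldanha's theorem \cite{Sa}.
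\end{exm}

\begin{proof}[Proof of Corollary \ref{C:closed}]
Let $g_\eps$ be the rotation through $-\eps$ about a point of the left ray, at a small generic distance $\mu$ from $c$. As $\eps\to0$,
\[
r_1\asymp\mu\eps,\qquad 0<r_0-D\asymp\mu\eps^2,\qquad
\gamma_1=\tfrac\pi2-\tfrac\eps2\cos\mu+o(\eps),\qquad\psi=\gamma_1-\pi,\qquad\psi+\omega=O(\eps),
\]
with implied constants depending only on $D$. Put $\theta_j=\psi+2\pi j$. The component $\Omega_{\theta_j}$ is that of a circle traversed $j$ times. For any bounded range of $k$ and small $\eps$, the active integers are as follows.

An odd $k$ is solvable exactly when $(k\mp1)D=2\pi l$ for an integer $l$. Then $\alpha_k=\pi/2+O(\mu\eps)$ and $\beta_k=2\pi l\pm\pi/2+O(\mu\eps)$. For small $\mu$, it follows that $k$ is active, and that $\psi_k<\theta_j$ if and only if $l<j$.

An even $k=2n$ is solvable exactly when $\cos(r_0+D)<\cos kD<\cos(r_0-D)$. This means that
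\[
0<\dist(nD,\pi\Z)\le D\ \text{ if }D<\tfrac\pi2,\qquad\qquad
0<\dist(n\delta,\pi\Z)<\delta\ \text{ if }D\ge\tfrac\pi2 .
\]
The distance from $c$ to the geodesic is then bounded below, except in the case of equality, when it has order $\sqrt{r_0-D}\asymp\sqrt\mu\,\eps$. For small $\mu$ it exceeds $r_1$, so $x$ is on the left and $k$ is active. Moreover, $\psi_k<\theta_j$ if and only if $nD<j\pi$.

In particular $\chi(\theta_j)=0$ for $j\le0$. Let $j\ge1$.

Suppose that $D<\pi/2$. Group the active $k$ according to the multiple $l\pi$ nearest to $kD/2$. For $l=0$ the group is $\{1,2\}$. For $l\ge1$ it is $\{2n,2n+2\}$ if $nD<l\pi<(n+1)D$, and $\{2n-2,2n-1,2n+1,2n+2\}$ if $l\pi=nD$. By \eqref{E:sign}, the signs alternate in each group, starting with $+$. Below $\theta_j$ lie the groups with $l<j$ and the first member of the $j$th group. So $\chi(\theta_j)=1$ and $k^*=2\lceil j\pi/D\rceil-2$, whence $\iota(k^*)=k^*-2j=m_j$.

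Suppose that $D\ge\pi/2$. Group the active $k$ according to the multiple $l\pi$ nearest to $k\delta/2$. For $l=0$ the group is $\{1\}$, of index $0$. For $l\ge1$ it is $\{2n,2n+2\}$ if $n\delta<l\pi<(n+1)\delta$, and $\{2n-1,2n+1\}$ if $l\pi=n\delta$. In both cases the indices are $2l-1$ and $2l$. The whole group lies below $\theta_j$ if $lD/\delta<j$, and above it otherwise. So $\chi(\theta_j)=1$ and $\iota(k^*)=2\lceil j\delta/D\rceil-2=m_j$.

Finally, the Betti numbers determine the sequence $(m_j)$, and $m_j/2j\to\delta/(\pi-\delta)$.
\end{proof}

Exactly $\lfloor\pi/\delta\rfloor-1$ of the $m_j$ vanish. Thus $\sr C(1)$ has $\lfloor\pi/\delta\rfloor+1$ components, in agreement with the main theorem of \cite{SZ1}.

\section{Final remarks}\label{S:final}

\subsection*{Other surfaces}
After scaling, a complete connected surface of constant curvature is a quotient of $S$. Lifting identifies a space of curves on it with the disjoint union of the spaces $\sr C(g)$, where $gP$ runs over the lifts of the final vector; see \cite[\S8]{SZ2} for the flat case. As there, one takes $\kappa_1=-\kappa_2$ if the surface is not orientable. Theorem \ref{T:main} therefore applies to all these surfaces.

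\subsection*{The remaining intervals}
Suppose that \eqref{E:hyp} fails. If $K=0$, every component is contractible \cite[Theorem 7.1]{SZ2}. The same holds for $K=-1$ if $(\kappa_1,\kappa_2)$ is contained in or disjoint from $[-1,1]$ \cite{SZ4}. Up to reflection, this leaves only the hyperbolic intervals with $-1\le\kappa_1<1<\kappa_2$, which we do not settle. For these the right foot is not a point of $S$. There is no right ray, and walks can have arbitrarily long arcs, so neither Proposition \ref{P:diffuse} nor Lemma \ref{L:compact} applies.

\end{document}
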